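# Purely local and quantitative control on the geometry in 3D Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Topping showed that a lower Ricci bound and a lower volume bound $v_0$ on a ball persist under complete three-dimensional Ricci flows of bounded curvature, and force $c_0/t$ curvature decay. We prove this with no hypothesis on the flow outside the ball, not even completeness, and with constants that are polynomial in $v_0$. In particular $c_0=C/v_0^2$. Under an initial lower sectional curvature bound we obtain $c_0=C/v_0$, which is optimal. The main new tools are a sharp volume growth estimate at points of large curvature, and a pseudolocality theorem for incomplete flows in every dimension $n\ge3$.

## 1. Statement of the main result

A three-dimensional ball with $\mathrm{Ric}\ge-K$ and volume at least $v_0$ may contain sharp tips and thin necks when $v_0$ is small. Simon and Topping [ST] proved that Ricci flow nevertheless preserves bounds of this type for a definite time, and makes the curvature decay like $c_0/t$. Related results are due to Simon [S1, S2], Hochard [Ho] and Lai [La].

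The theorem of [ST] concerns complete flows of bounded curvature. The curvature bound is used only to apply Perelman's pseudolocality theorem. It can therefore be dropped thanks to Huang and Peng [HP1, HP2], who recently proved pseudolocality for all complete flows.

Two limitations remain. Completeness is a global hypothesis in a local theorem. Also, the constants come from a compactness argument, and we know of no earlier estimate of how they degenerate as $v_0\to0$. We address both.

We write $d_t$, $B_t(x,r)$ and $\mathrm{VolB}_t(x,r)$ for distance, balls and their volumes with respect to $g(t)$. The norm $|\mathrm{Rm}|$ is the largest absolute value of a sectional curvature.

**Theorem 1.1 (Main theorem).** *Given $K>0$ and $\sigma\in(0,1]$, there are $c,C>0$ with the following property. Let $(M^3,g(t))$, $t\in[0,T)$, be a Ricci flow, not necessarily complete, with $B_t(x_0,1+\sigma)\subset\subset M$ for each $t$. Suppose that*
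$$\mathrm{VolB}_0(x_0,1)\ge v_0>0,\qquad \mathrm{Ric}_{g(0)}\ge-K\ \text{ on }B_0(x_0,1+\sigma).$$
*Then for all $t\in(0,T)$ with $t\le c\,v_0^{18}$:*

1. $\mathrm{VolB}_t(x_0,1)\ge v_0/2$;
2. $\mathrm{Ric}_{g(t)}\ge-C/v_0^2$ *on* $B_t(x_0,1)$;
3. $|\mathrm{Rm}|_{g(t)}\le C/(v_0^2\,t)$ *on* $B_t(x_0,1)$.

In the setting of [S2], where the sectional curvature is bounded below, we find the optimal constants.

**Theorem 1.2.** *If in addition $\sec_{g(0)}\ge-K$ on $B_0(x_0,1+\sigma)$, then Conclusions 2 and 3 improve to*
$$\sec_{g(t)}\ge-\frac{C}{v_0},\qquad |\mathrm{Rm}|_{g(t)}\le\frac{C}{v_0\,t}.$$
*The power of $v_0$ is optimal in both estimates, however short the time interval is made.*

**Remark 1.3.** Compact containment at positive times cannot simply be omitted. An incomplete flow starting from a flat ball can lose its volume arbitrarily quickly; see [ST, §2].

**Remark 1.4.** The examples in Section 8 show that the exponents $2$, $2$ and $18$ in Theorem 1.1 cannot be taken below $1$. So polynomial dependence is the correct type of dependence. We have not decided whether all three exponents can be taken equal to $1$. A lifespan linear in the volume is known for the flows with nonnegative complex sectional curvature constructed in [CRW].

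All flows are smooth, and all manifolds are connected and without boundary.

## 2. Ingredients in the proof of the main theorem

In Sections 2–6, $c$ and $C$ are positive constants depending at most on the dimension, and $\Box=\partial_t-\Delta$.

The first ingredient replaces Perelman's theorem that $\kappa$-solutions have zero asymptotic volume ratio [Pe, §11.4]. It is local, quantitative, and needs no noncollapsing.

**Theorem 2.1 (Quadratic volume growth).** *Let $(M^3,g(t))$, $t\in[-\rho,0]$, be a Ricci flow. Suppose that for each $t$ we have $B_t(x,\rho)\subset\subset M$, and that $|\mathrm{Rm}|\le4$ and $\sec\ge-\rho^{-2}$ on this ball. If $|\mathrm{Rm}|(x,0)=1$, then*
$$\mathrm{VolB}_0(x,\rho)\le C\rho^2 .$$

Quadratic growth is attained by the Bryant soliton and by the product of the cigar with $\mathbb R$. Volume growth estimates for noncollapsed steady solitons were obtained in [BCMZ].

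Theorem 2.1 will let us replace an arbitrary decay constant $a$ by one that depends only on the volume.

**Lemma 2.2 (Self-improving decay).** *Let $a\ge2$, $v\in(0,1]$ and $K>0$. Let $(M^3,g(t))$, $t\in[0,T]$, be a Ricci flow with $B_t(x,r)\subset\subset M$ and $|\mathrm{Rm}|\le a/t$ on $B_t(x,r)$. Suppose that $\mathrm{Ric}_{g(0)}\ge-K$ on $B_0(x,r)$, that $\mathrm{VolB}_0(x,r)\ge vr^3$, and that*
$$Kar^2\le1,\qquad (v^{-3}+\log a)\sqrt{aT}\le cr.\tag{2.1}$$
*Then for $t\in(0,T]$, $y\in B_t(x,r/100)$ and $s\le r/100$,*
$$|\mathrm{Rm}|(y,t)\le\frac{C}{v^2t},\qquad \mathrm{VolB}_t(y,s)\ge cvs^3 .$$
*No subset of $B_0(x,r/100)$ loses more than $Cv^{-2}r^2\sqrt{aT}$ of its volume. If also $\sec_{g(0)}\ge-K$ on $B_0(x,r)$, then $|\mathrm{Rm}|(y,t)\le C/(vt)$.*

To state the last ingredient, set
$$\mathcal W(u,\tau)=\int\Big[\tau\Big(\frac{|\nabla u|^2}{u}+Ru\Big)-u\log\big((4\pi\tau)^{n/2}u\big)-nu\Big].$$
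A *density in $\Omega$* is a function $u=\varphi^2$ with $\varphi\in C_c^\infty(\Omega)$ and $\int u=1$. Following Wang [Wa], let $\nu(\Omega,g,\tau)$ be the infimum of $\mathcal W(u,\tau')$ over densities in $\Omega$ and $\tau'\in(0,\tau]$.

**Theorem 2.3 (Pseudolocality without completeness).** *Given $n\ge3$ and $\alpha\in(0,1]$, there is $\varepsilon>0$ with the following property. Let $(M^n,g(t))$, $t\in[0,T]$, $T\le\varepsilon$, be a Ricci flow with $B_t(x_0,1)\subset\subset M$ for each $t$. Suppose that $R_{g(0)}\ge-1$ on $B_0(x_0,1)$ and $\nu(B_0(x_0,1),g(0),2T)\ge-\varepsilon$. Then $|\mathrm{Rm}|(x_0,t)\le\alpha/t$ for $t\in(0,T]$.*

For complete flows this follows from [HP2], which extends [Pe, Wa]. Those proofs use a conjugate heat solution on the whole manifold and a differential Harnack inequality. We instead absorb the solution with a potential before it can leave the ball.

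Section 7 combines these results following the scheme of [ST, §10].

## 3. Distances and local lower curvature bounds

Differential inequalities for Lipschitz functions are meant in the barrier sense; they then also hold distributionally. We use two estimates of Hamilton and Perelman [Pe, Lemma 8.3].

* If $|\mathrm{Rm}|\le k$ along a minimising geodesic $\gamma$, then
$$\int_\gamma\mathrm{Ric}(\dot\gamma,\dot\gamma)\le C\sqrt k.\tag{3.1}$$
* If $|\mathrm{Rm}|\le k$ on $B_t(x,k^{-1/2})$, then $d=d_t(x,\cdot)$ satisfies $\Box d\ge-C\sqrt k$ outside that ball.

Inside that ball, Laplacian comparison gives $\Box d\ge-C/d$. Hence $\Box\sqrt{d^2+1/k}\ge-C\sqrt k$ everywhere. Taking $k=a/t$ gives the following.

**Lemma 3.1.** *Suppose that $B_t(x,r)\subset\subset M$, $a\ge1$, and $|\mathrm{Rm}|\le a/t$ on $B_t(x,\sqrt{t/a})$. For a suitable $\beta=\beta(n)$, the function*
$$D(y,t)=\sqrt{d_t(x,y)^2+t/a}+\beta\sqrt{at}$$
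*satisfies $|\nabla D|\le1$ and $\Box D\ge0$ on $B_t(x,r)$. If $|\mathrm{Rm}|\le a/t$ on all of $B_t(x,r)$, then $D(y,t)$ and $d_t(x,y)+\beta\sqrt{at}$ are nondecreasing in $t$ while $y\in B_t(x,r)$.*

If instead $|\mathrm{Rm}|\le4$, the same holds for $D=\sqrt{d^2+1/4}+\beta t$.

The next lemma is a quantitative form of [ST, Lemma 2.2]. The pinching quantity in its proof comes from [S1]. For related local maximum principles see [Ch, LT, Fl].

**Lemma 3.2.** *Let $n=3$ and $a\ge1$. Suppose that $B_t(x,r)\subset\subset M$ and $|\mathrm{Rm}|\le a/t$ on $B_t(x,r)$ for $t\le T\le cr^2/a$.*

*(i) If $\mathrm{Ric}_{g(0)}\ge-K$ on $B_0(x,r)$, where $0<KaT\le c$, then $\mathrm{Ric}\ge-CKa-r^{-2}$ on $B_t(x,r/2)$. The same holds with $\sec$ in place of $\mathrm{Ric}$.*

*(ii) If $\mathrm{Ric}\ge-\Lambda$ on $B_t(x,r)$ for all $t$, where $\Lambda\ge0$, then $\sec\ge-C(\Lambda+t^{-1}+r^{-2})$ on $B_t(x,r/2)$.*

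*Proof.* Let $k_1\le k_2\le k_3$ be the principal sectional curvatures, and let $\lambda=k_1+k_2$ be the least Ricci eigenvalue. Then
$$\Box k_1\ge2(k_1^2+k_2k_3),\qquad \Box\lambda\ge2(k_1^2+k_2^2+k_3\lambda),\qquad \Box R=2|\mathrm{Ric}|^2.$$
Put $p=3r/4-D$. Then $\Box p\le0$, and $p\ge r/5$ on $B_t(x,r/2)$.

(i) Let $\ell=-\lambda$ in the Ricci case and $\ell=-k_1$ in the sectional case. Set
$$P=2Ke^{\Gamma t}(1+tR),\qquad f=\ell-P,$$
where $\Gamma$ is a large multiple of $Ka$. Then $\Gamma T\le1$ and $|P|\le CKa$.

Consider a point where $f>0$. There $\ell>0$, since otherwise $R\ge0$ and $P>0$. If $\lambda\ge0$, we are in the sectional case with $k_2,k_3,R\ge0$, so $\Box f\le0$. If $\lambda<0$, then $|\lambda|\le2\ell$, and
$$\Box\ell\le R\ell+C\ell^2,\qquad 2|\mathrm{Ric}|^2\ge2\lambda^2+(R-\lambda)^2\ge R^2-3\lambda^2 .$$
Therefore $\Box f\le Rf+C\ell^2-\Gamma P$. If $P\ge0$, use $\ell^2=(\ell+P)f+P^2$ and $CP^2\le\Gamma P$. If $P<0$, use $\ell\le f$ and $-P\le f$. In all cases, with $A=Ca$,
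$$\Box f\le\frac At f\quad\text{where }f>0,\qquad f<\frac At.$$

On the region $p\ge\sqrt{32(A+1)t}$, consider
$$\Psi=\frac At\exp\Big(4(A+1)-\frac{p^2}{8t}\Big).$$
It satisfies $\Box\Psi/\Psi\ge-1/t+p^2/(16t^2)>A/t$, and equals $A/t$ on the lateral boundary. Since $f<0$ for small $t$, the maximum principle gives $f\le\Psi$. On $B_t(x,r/2)$ we have $\Psi\le r^{-2}$, because $t\le cr^2/a$.

(ii) Where $m=-k_1>\Lambda$ we have $k_2,k_3>0$, so $\Box m\le-2m^2$. The function $\Psi=\Lambda+1/t+6p^{-2}$ satisfies $\Box\Psi>-2\Psi^2$ and blows up on the parabolic boundary of $\{p>0\}$. Hence $m\le\Psi$. ∎

## 4. Quadratic volume growth – proof of Theorem 2.1

The tensor $g+2t\,\mathrm{Ric}$ and the Hessian of a solution of the heat equation both solve the Lichnerowicz heat equation, whose usefulness in three dimensions is familiar from [AC, Br]. We exploit the fact that this equation almost preserves two-convexity. Excess volume will produce a function whose Hessian initially dominates $g$ in this sense. Later it must dominate $t\,\mathrm{Ric}$, which is too large.

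Petrunin [Pt] proved that $\int_{B(y,1)}R\le C$ on a complete manifold with $\sec\ge-1$. We need the local version:
$$\sec\ge-s^{-2}\text{ on }B(y,4s)\subset\subset M^3\quad\Longrightarrow\quad\int_{B(y,s)}R_+\le Cs.\tag{4.1}$$
To deduce it, take $s=1$. Smooth $d(y,\cdot)$ to a function $p$ with $|p-d|\le\frac1{10}$, $|\nabla p|\le2$, and $\nabla^2p\le Cg$ where $p\ge2$. Let $k$ be nondecreasing, zero for $p\le2$, and equal to $-\log(3-p)$ near $3$. Then $e^{2k(p)}g$ is complete on $\{p<3\}$ and has $\sec\ge-C$, so Petrunin's theorem applies.

**Set-up.** We will choose a large universal $N$, and then a small $\varepsilon=\varepsilon(N)$. The constants $c,C$ depend on neither. By Bishop–Gromov it suffices to show that $\mathrm{VolB}_0(x,r)<Nr^2$ for all $r\le\varepsilon\rho$.

Suppose not, and let $r\le\varepsilon\rho$ be the least radius at which equality holds. Then $r\ge N/5$. Put
$$\delta=\sqrt N\,r,\qquad\Lambda=\rho^{-2},$$
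so that $\Lambda\delta^2\le\varepsilon^2N$ is as small as we wish.

Translate time so that the old time $0$ becomes time $\delta$, and work on $[0,\delta]$. On this interval distances grow by at most a factor $1.01$, and by (3.1) they drop by at most $C\delta$. Everything below takes place in $B_t(x,C\delta)$, well inside the controlled region.

For $t_1\le t_2$, put $J=d\mathrm{vol}_{t_1}/d\mathrm{vol}_{t_2}$. Since $\partial_t\,d\mathrm{vol}=-R\,d\mathrm{vol}$, (4.1) gives, for $s\le r$,
$$\int_{B_{t_1}(y,s)}(J-1)_+\,d\mathrm{vol}_{t_2}\le Cs\delta.\tag{4.2}$$

**Step 1: balls with enough volume survive.** We claim that there are universal $c_1,C_1$ such that, for $s\le r$,
$$\mathrm{VolB}_{t_1}(x,s)\ge C_1s\delta\quad\Longrightarrow\quad B_{t_2}(x,c_1s)\subset B_{t_1}(x,s).\tag{4.3}$$

Let $\varphi=\min(d_{t_1}(x,\cdot),s)$. No direction expands by more than the factor $1.01$, so $|\nabla\varphi|_{g(t_2)}\le2J$. By (4.2), $\int(|\nabla\varphi|-2)_+\,d\mathrm{vol}_{t_2}\le Cs\delta$.

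The weak $(1,1)$ inequality shows that the maximal function of $|\nabla\varphi|$ at time $t_2$ is at most $3$ outside a set of volume $Cs\delta$. Call the remaining points of $B_{t_2}(x,s)$ good. By the Poincaré inequality and telescoping [HK], $\varphi$ is $C$-Lipschitz with respect to $d_{t_2}$ on the good points.

If the inclusion fails, there is $y\in B_{t_2}(x,c_1s)$ with $d_{t_1}(x,y)=s$. By Bishop–Gromov and (4.2), the balls $B_{t_1}(x,c_1s)$ and $B_{t_1}(y,c_1s)$ have $g(t_2)$-volume at least $(cc_1^3C_1-C)s\delta$. For large $C_1$ they contain good points $x'$ and $y'$. Then
$$(1-2c_1)s\le\varphi(y')-\varphi(x')\le4Cc_1s,$$
which is false for small $c_1$. This proves (4.3).

Next, there is a universal $\theta>0$ such that
$$\mathrm{VolB}_t(x,r)\ge\theta Nr^2\quad\text{for all }t\in[0,\delta].\tag{4.4}$$
Indeed, if (4.4) holds at time $t$ and $N$ is large, then (4.3) gives
$$\mathrm{VolB}_t(x,r)\ge\tfrac12\mathrm{VolB}_\delta(x,c_1r)\ge cc_1^3Nr^2.$$
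Take $2\theta=cc_1^3$ and argue by continuity backwards from $t=\delta$.

Let $L$ be a large universal constant, to be fixed in Step 2, and put $s_0=r/L$. By (4.2) and the minimality of $r$, for large $N$,
$$\mathrm{VolB}_0(x,s)\le\mathrm{VolB}_\delta(x,2s)+Cs\delta\le5Ns^2\quad\text{for }s_0\le s\le r/2.\tag{4.5}$$
Minimality also shows that $B_\delta(x,r/2)\neq M$. Hence some point lies at $g(0)$-distance $3r'$ from $x$, where $r'=r/16$.

**Step 2: a two-convex function.** In this step we work at time $0$. Choose smooth domains with
$$B(x,2s_0)\subset\Omega_1\subset\subset B(x,3s_0),\qquad B(x,r')\subset\Omega_2\subset\subset B(x,2r').$$
Let $u$ equal $1$ on $\Omega_1$, vanish outside $\Omega_2$, and be harmonic in between. Comparing with a logarithmic cut-off and using (4.5), we get $\int|\nabla u|^2\le CN/\log L$.

Since $u$ vanishes on a ball of radius $r'$ inside $B(x,4r')$, the Poincaré inequality gives $\int u^2\le CNr^2/\log L$. By (4.4), we can fix $L\ge1000$ so large that $u\le1/100$ at some point of $B(x,r'/4)$.

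We now use an inf-convolution, a device for propagating Laplacian bounds (compare [MS]). Put $f=r'(4u-u^2)$ and
$$b(y)=-\min_p\big(f(p)+d(y,p)\big),\qquad y\in B(x,s_0).$$
The minimum is less than $r'/2$, while $f=3r'$ on $\Omega_1$. So any minimiser $p$ lies where $u$ is harmonic, and $s_0\le d(y,p)\le r'/2$. Hessian comparison shows that $b$ is semiconvex, with $\nabla^2b\ge-(2/s_0)g$.

Let $\gamma$ be a unit speed minimising geodesic from $y$ to $p$. Minimality at $p$ gives $\nabla f=-\dot\gamma$ and $\nabla^2f(\dot\gamma,\dot\gamma)\ge0$ there. Thus $|\nabla u|(p)\ge1/(4r')$, and
$$\Delta f(p)=-2r'|\nabla u|^2\le-2/r.$$

Suppose that $b$ is twice differentiable at $y$. Varying $\gamma$ along a parallel unit normal field $E$ gives
$$-\nabla^2b(E,E)|_y\le\nabla^2f(E,E)|_p+\Lambda r.$$
Also $|\nabla b|=1$, so $\nabla^2b(\nabla b,\cdot)=0$. Summing over two normal directions, we find that almost everywhere $\nabla^2b$ has eigenvalues $0,\kappa_1,\kappa_2$, with
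$$\kappa_1+\kappa_2\ge1/r,\qquad\kappa_i\ge-2/s_0.$$

For a symmetric tensor $h$, let $\lambda_{12}(h)$ be the sum of its two least eigenvalues. The function $F_0=r^2\exp(4(b-b(x))/s_0)$ satisfies
$$\nabla^2F_0=\frac{4F_0}{s_0}\Big(\nabla^2b+\frac4{s_0}db\otimes db\Big).$$
Hence $\lambda_{12}(\nabla^2F_0)\ge4e^{-4}L\ge3$ almost everywhere on $B(x,s_0)$. The singular part of $\nabla^2F_0$ is nonnegative, and $\lambda_{12}$ is concave.

Put $U=B_0(x,s_0/2)$. Cutting off outside a neighbourhood of $\overline U$ and mollifying, we obtain $F_j\in C_c^\infty(B_0(x,s_0))$ with
$$|F_j|\le Cr^2,\qquad|\nabla F_j|\le Cr,\qquad\int_U\big(3-\lambda_{12}(\nabla^2F_j)\big)_+\to0.\tag{4.6}$$

**Step 3: evolving the function.** Solve $\Box F=0$ with $F(0)=F_j$ and zero boundary values, on a fixed smooth domain containing $B_t(x,C\delta)$ for all $t$. Then $|F|\le Cr^2$.

Let $\eta$ be a nonincreasing cut-off function of $D/\delta$, equal to $1$ on $B_t(x,2r)$, with $D$ as after Lemma 3.1. Since $\Box|\nabla F|^2=-2|\nabla^2F|^2$, the function $\eta^2|\nabla F|^2+C\delta^{-2}F^2$ is a subsolution. Hence $|\nabla F|\le Cr$ on $B_t(x,2r)$.

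Moreover $(\partial_t-\Delta_L)\nabla^2F=0$, where $\Delta_L$ is the Lichnerowicz Laplacian. This equation involves no derivatives of curvature. Bernstein's estimate at unit scale therefore gives
$$|\nabla^2F|\le Cr(1+t^{-1/2})\quad\text{on }B_t(x,r)\supset U.\tag{4.7}$$

Define
$$h=\nabla^2F-\alpha(t)(g+2t\,\mathrm{Ric}),\qquad\alpha(t)=1-\frac{t+\sqrt t}{4\delta}\in[\tfrac12,1].$$
Then $|h|\le C\delta(1+t^{-1/2})$ on $U$, and
$$(\partial_t-\Delta_L)h=-\alpha'(g+2t\,\mathrm{Ric})\ge\frac{1+t^{-1/2}}{16\delta}\,g .$$

Let $h_1\le h_2\le h_3$ be the eigenvalues of $h$, and put $q=-(h_1+h_2)$. We compute in an eigenframe, using Uhlenbeck's trick, and write $K_{12}$ for the curvature of the plane of the first two eigenvectors. The reaction term for $h_1+h_2$ is $2K_{12}(h_1+h_2)+2\mathrm{Ric}_{33}h_3$. Since $R=2K_{12}+2\mathrm{Ric}_{33}$,
$$\Box q\le Rq-2\,\mathrm{Ric}_{33}\,(q+h_3)-\frac{1+t^{-1/2}}{8\delta}.$$
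Where $q>0$ we have $q+h_3\ge-h_1>0$, so the middle term is at most $C\Lambda|h|$. The last term absorbs this, because $\Lambda\delta^2$ is small. Thus
$$\Box q_+\le Rq_+\quad\text{on }U\times(0,\delta].\tag{4.8}$$

**Step 4: localisation.** Let $\psi=d_t(\cdot,M\setminus U)$. By (4.4), Bishop–Gromov and (4.3), for large $N$ we have
$$\psi(x,\delta)\ge4l,\qquad\text{where }l=c_1s_0/8\ge1.$$
The lower Ricci bound gives $(\partial_t+\Delta)\psi\le C/l$ where $\psi\ge l$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\zeta\ge1/l$ and a large universal $C_2$, the weight
$$w=\chi(\psi/l)\exp(\zeta\psi-C_2\zeta^2t)$$
satisfies $(\partial_t+\Delta)w\le C\zeta^2e^{2\zeta l}$. Indeed the left side is nonpositive where $\psi\ge2l$.

Take $\zeta=l/(2C_2\delta)\le1$. Since $N\le5r$, we have $\zeta l\ge cr/\sqrt N\ge c\sqrt r$, which exceeds $1$ for large $N$. By (4.8),
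$$\frac d{dt}\int q_+w\le\int q_+(\partial_t+\Delta)w\le Ce^{2\zeta l}\int_U|h|.$$
The initial integral tends to $0$ as $j\to\infty$, by (4.6). At time $\delta$ we have $w\ge e^{5\zeta l/2}$ on $B_\delta(x,1)$. As $\delta^2\le5r^3$, we conclude that at time $\delta$
$$\int_{B_\delta(x,1)}q_+\le Cr^6e^{-c\sqrt r}+o(1).\tag{4.9}$$

On the other hand, $R(x,\delta)\ge2-4\Lambda$. By Shi's estimates, $R\ge1$ on a ball $B_\delta(x,c)$, whose volume is at least $c/r$ by Bishop–Gromov. On this ball (4.7) gives
$$\mathrm{tr}\,h\le Cr-\delta=(C-\sqrt N)r\le-3,$$
so $q\ge2$ there. Since $r\ge N/5$, this contradicts (4.9) for large $N$. ∎

## 5. Curvature decay – proof of Lemma 2.2

Scale so that $r=1$. By Lemma 3.2, $\mathrm{Ric}\ge-\Lambda$ on $B_t(x,1/2)$ for a universal $\Lambda$, and $\sec\ge-C/t$ on $B_t(x,1/4)$. In the sectional case, $\sec\ge-C$ there.

**Volume.** Let $U=B_0(x,1/100)$. Then $U\subset B_t(x,1/50)$, and $\mathrm{Vol}_0\,U\ge c_3v$ for a universal $c_3$. At a time when $\mathrm{Vol}_t\,U\ge c_3v/2$, write $d_p=d_t(p,\cdot)$ and consider
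$$I=\int_U\int_U(\mathrm{Ric}+\Lambda g)_y(\nabla d_p,\nabla d_p)\,dy\,dp.$$
For fixed $p$, integrate in polar coordinates about $p$. Then (3.1) gives $I\le C\sqrt{a/t}\,\mathrm{Vol}_t\,U$.

For fixed $y$, let $e$ be a unit eigenvector for the top eigenvalue of $\mathrm{Ric}+\Lambda g\ge0$. Polar coordinates about $y$ show that the points $p\in U$ with $|\langle\nabla d_p(y),e\rangle|\le\theta$ have volume at most $C\theta$. For $\theta=cv$ this is at most half the volume of $U$. Hence
$$I\ge cv^2\,\mathrm{Vol}_t\,U\int_U(R+3\Lambda),\qquad\text{and so}\qquad\int_UR_+\le Cv^{-2}\sqrt{a/t}.$$

Integrating in time bounds the volume loss by $Cv^{-2}\sqrt{aT}$, which is at most $c_3v/4$ by (2.1). By continuity, $\mathrm{Vol}_t\,U\ge c_3v/2$ on all of $[0,T]$. Bishop–Gromov now gives
$$\mathrm{VolB}_t(y,s)\ge cvs^3\quad\text{for }y\in B_t(x,1/10),\ s\le1/8.\tag{5.1}$$

**Curvature.** Fix $t_0$ and $y_0\in B_{t_0}(x,1/100)$. We may assume that $t_0|\mathrm{Rm}|(y_0,t_0)\ge1$. Put $\lambda=\sqrt{at_0}$, and maximise
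$$t\,|\mathrm{Rm}|(y,t)\,\exp\Big(-\frac{(D(y,t)-D(y_0,t_0))_+}{\lambda}\Big)$$
over the compact set $\{D\le1/10,\ t\le t_0\}$. By (2.1), this quantity is less than $1$ where $D\ge1/20$. So the maximum is attained at some $(\bar y,\bar t)$ with $D<1/20$. Writing $Q=|\mathrm{Rm}|(\bar y,\bar t)$, we have
$$1\le t_0|\mathrm{Rm}|(y_0,t_0)\le Q\bar t\le a.$$

Since $D(\bar y,\cdot)$ is nondecreasing, maximality gives $|\mathrm{Rm}|\le2e^{1/2}Q\le4Q$ on $B_t(\bar y,\lambda/2)$ for $t\in[\bar t/2,\bar t]$. After rescaling by $Q$, Theorem 2.1 applies for any $\rho$ such that
$$\rho/Q\le\bar t/2,\qquad\rho/\sqrt Q\le\lambda/2,\qquad\sec\ge-Q/\rho^2 .$$
Together with (5.1) it yields $cv\rho^3\le C\rho^2$, that is, $\rho\le C/v$.

In general we may take $\rho=c\sqrt{Q\bar t}$, giving $Q\bar t\le C/v^2$. In the sectional case we may take $\rho=cQ\bar t$, because $Q\bar t^{\,2}\le aT\le1$. This gives $Q\bar t\le C/v$. ∎

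**Remark 5.1.** The power of $v$ is lost because a Ricci bound gives sectional control only up to scale $\sqrt t$. The sectional hypothesis in (4.1) cannot be weakened to a Ricci hypothesis, by [HZ, Xu].

## 6. Pseudolocality without completeness – proof of Theorem 2.3

The main task is to prove that the entropy is almost monotone in a purely local setting.

**Proposition 6.1.** *Let $n\ge3$ and $T\le c$. Suppose that for $t\in[0,T]$ we have $B_t(x_0,1)\subset\subset M$ and $|\mathrm{Rm}|\le1/t$ on $B_t(x_0,\sqrt t)$. Suppose also that $R_{g(0)}\ge-1$ on $B_0(x_0,1)$ and $\nu(B_0(x_0,1),g(0),2T)\ge-\omega$, with $\omega\ge0$. Then*
$$\nu(B_t(x_0,1/4),g(t),T)\ge-\omega-CT(1+\omega).$$

Take $D$ from Lemma 3.1 with $a=1$, and put $\Omega_t(\rho)=\{D(\cdot,t)<\rho\}$. Since $\Box R\ge\frac2nR^2$, comparing $-R$ with $1+3n(0.95-D)^{-2}$ gives $R\ge-C$ on $\Omega_t(0.9)$, as in [Ch].

For $\rho\le0.9$, let $A(\rho)\ge0$ be the least number such that
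$$\nu(\Omega_t(\rho),g(t),2T-t)\ge-A(\rho)\quad\text{for all }t\in[0,T].$$
It is finite by compactness and the Sobolev inequality, but we have no uniform bound for it yet.

**Lemma 6.2.** *Let $\rho,\sigma>0$ with $\rho+2\sigma\le0.9$, and write $A=A(\rho+2\sigma)$. Let $0\le t_2<t_1\le T$, $s_1=t_1-t_2$ and $\tau_1>0$. Assume that*
$$\tau_2:=\tau_1+s_1\le2T,\qquad E:=\tau_2s_1\sigma^{-4}\le c.$$
*Let $u_1$ be a density in $\Omega_{t_1}(\rho)$ at time $t_1$, and put $Y=\min\{A,\log_+\sup u_1\}$. If $\mathcal W(u_1,\tau_1)+CE(1+Y)<0$, then there is a density $u_2$ in $\Omega_{t_2}(\rho+2\sigma)$ at time $t_2$ with*
$$\mathcal W(u_2,\tau_2)\le\mathcal W(u_1,\tau_1)+CE(1+Y),\qquad\sup u_2\le Ce^As_1^{-n/2}.$$

*Proof.* Embed a neighbourhood of $\bigcup_t\overline{\Omega_t(0.9)}$ in a closed manifold, and extend $g(t)$ to a smooth family of metrics on it. Let $R$ now denote $-\frac12\mathrm{tr}\,\partial_tg$. Constants $\hat C$ may depend on this family and on $\sigma$.

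For $\Lambda\gg\hat C$, define
$$V=\min\Big\{\Lambda,\ \frac{100}{\sigma^2}\,\frac{z^2}{(1-z)^2}\Big\},\qquad z=\frac{(D-\rho)_+}\sigma,$$
on $\Omega_t(\rho+\sigma)$. Set $V=\Lambda$ on the complement $Z_t$ of this set. Then $R+V\ge-C$ everywhere.

The function $\theta=z^2/(1-z)^2$ satisfies $\theta''\le48(1+\theta^2)$ and $\theta'^2\le32\,\theta(1+\theta^2)$. Since $\Box D\ge0$, it follows that
$$\Box V\ge-\tfrac12V^2-C\sigma^{-4},\qquad|\nabla V|^2\le V(V^2+C\sigma^{-4}).\tag{6.1}$$

With $s=t_1-t$, solve
$$\partial_su=\Delta u-Ru-Vu,\qquad u(0)=u_1 .$$
As $V$ is Lipschitz in space, $u$ has three spatial derivatives in $L^p$, which suffices below. At $s=0$ the computations are justified by first adding a small positive constant to $u_1$.

*Little mass is absorbed.* We have $\frac d{ds}\int u=-\int Vu$ and $\frac d{ds}\int Vu=-\int(\Box V+V^2)u$. Since $Vu_1=0$, (6.1) gives
$$\int Vu(s)+\frac12\int_0^s\!\!\int V^2u\le Cs\sigma^{-4}.\tag{6.2}$$
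In particular $\int u\ge1-CE\ge3/4$.

*Two upper bounds.* We claim that
$$\sup u(s)\le C\sup u_1,\qquad\sup u(s)\le Ce^As^{-n/2}.\tag{6.3}$$
The first is the maximum principle.

For the second, choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ on $\Omega_t(\rho+\sigma)$, $\chi_1$ supported in $\Omega_t(\rho+2\sigma)$, and $|\nabla\chi_i|\le C/\sigma$. Given $\varphi$ with $\int\varphi^2=1$, apply the definition of $A$ to $\chi_1\varphi$. To $\chi_2\varphi$, apply Jensen's inequality and Aubin's inequality $\|\cdot\|_{2n/(n-2)}^2\le C\|\nabla\cdot\|_2^2+\hat C\|\cdot\|_2^2$. All the error terms involving $\hat C$ are supported in $Z_t$, where $V=\Lambda$ absorbs them. Hence, for $\tau'\le T$,
$$\int\varphi^2\log\varphi^2\le\tau'\mathcal E(\varphi)-\frac n2\log\tau'+A+C,\qquad\mathcal E(\varphi)=\int4|\nabla\varphi|^2+(R+V)\varphi^2 .$$

We now use Davies' method [Da, Zh]. For $s'\in(0,s)$, put
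$$p=\frac s{s-s'},\qquad\varphi=\frac{u^{p/2}}{\|u^{p/2}\|_2},\qquad\tau'=\frac{s(p-1)}{p^2}=\frac{s'(s-s')}s .$$
Using $V\ge0$ and $R+V\ge-C$, we obtain
$$\frac d{ds'}\log\|u\|_p\le\frac1s\Big(\int\varphi^2\log\varphi^2-\tau'\mathcal E(\varphi)\Big)+C\le\frac1s\Big(A+C-\frac n2\log\tau'\Big).$$
Integrating over $(0,s)$ proves (6.3).

*The entropy.* Put $\tau=\tau_1+s$. For a general family of metrics, Perelman's monotonicity formula acquires an error term that vanishes where the family is a Ricci flow [Mu]. Adding the first variation of $\mathcal W$ in the direction $-Vu$, we get
$$\begin{aligned}\frac d{ds}\mathcal W(u,\tau)\le{}&\hat C\tau\int_{Z_t}\Big(\frac{|\nabla u|^2}u+u\Big)-\tau\int\Big(V\frac{|\nabla u|^2}u+2\langle\nabla V,\nabla u\rangle+RVu\Big)\\&+\int Vu\,\big(\log((4\pi\tau)^{n/2}u)+n+1\big).\end{aligned}$$
Half of the term $-\tau V|\nabla u|^2/u$ absorbs the gradient term on $Z_t$. The other half absorbs the cross term, at the cost of $2\tau u|\nabla V|^2/V$. Since $\hat C(1+V)\le V^2$ on $Z_t$, (6.1) gives
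$$\frac d{ds}\mathcal W\le C\tau_2\int(V^2+\sigma^{-4})u+\big(C+\log_+(\tau_2^{n/2}\sup u)\big)\int Vu.$$
Integrate this using (6.2), (6.3) and $s\log(\tau_2/s)\le\tau_2$. The result is
$$\mathcal W(u(s_1),\tau_2)\le\mathcal W(u_1,\tau_1)+CE(1+Y).$$

Finally, (6.2) shows that the mass of $u(s_1)$ in $Z_{t_2}$ tends to zero as $\Lambda\to\infty$, while $u$ stays bounded. So replacing $u(s_1)$ by $\chi_1^2u(s_1)$ increases $\mathcal W$ by at most $o(1)$. Dividing by the mass $m\in[\frac12,1]$ replaces $\mathcal W$ by $\mathcal W/m+\log m$, which does not increase a negative value. A slight smoothing gives $u_2$. ∎

*Proof of Proposition 6.1.* Let $0.5\le\rho<\rho+2\sigma\le0.6$. Take a density $u_1$ in $\Omega_{t_1}(\rho)$, and $\tau_1\le2T-t_1$. We apply Lemma 6.2 twice.

First take $s_1=\min\{t_1,\sigma^4\}$, so that $E\le2T$, and use $Y\le A(\rho+2\sigma)$.

If time $0$ has not been reached, apply the lemma again, all the way to time $0$, with $(0.6,0.1)$ in place of $(\rho,\sigma)$. Now $E\le CT^2$, and the sup bound from the first application gives
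$$Y\le C+A(\rho+2\sigma)+2n\log(1/\sigma).$$

We end with a density in $B_0(x_0,1)$, whose entropy is at least $-\omega$. Therefore
$$-\mathcal W(u_1,\tau_1)\le\omega+CT\big(1+\log(1/\sigma)\big)+CT\,A(\rho+2\sigma).$$
This also holds if the negativity hypothesis of the lemma fails at either stage. Hence $A(\rho)$ is bounded by the right-hand side.

Iterate along $\rho_k=0.6-2^{-k}/10$, using $A(0.6)<\infty$ and $CT\le\frac12$. This gives $A(0.5)\le\omega+CT(1+\omega)$. Since $B_t(x_0,1/4)\subset\Omega_t(0.5)$, the proposition follows. ∎

*Proof of Theorem 2.3.* The rest of the argument follows [Pe, §10] and [Wa]. Take a sequence of counterexamples with $\varepsilon\to0$. Reduce $T$ to the first time at which $t|\mathrm{Rm}|=\alpha$ at some point of $\overline{B_t(x_0,\sqrt t)}$. Proposition 6.1 then gives $\nu(B_t(x_0,1/4),g(t),T)\ge-C\varepsilon$ for $t\le T$.

Put $S=\varepsilon^{-1/4}$, and start from that point. Given a current point $(\bar x,\bar t)$ with $Q=|\mathrm{Rm}|(\bar x,\bar t)\ge\alpha/\bar t$, move to any $(y,t)$ such that
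$$|\mathrm{Rm}|(y,t)>4Q,\qquad\bar t-\frac\alpha{2Q}\le t\le\bar t,\qquad d_t(x_0,y)\le d_{\bar t}(x_0,\bar x)+SQ^{-1/2}.$$
The distance from $x_0$ stays below $\sqrt T+2S\sqrt{T/\alpha}$, which tends to zero. So the process stops, by compactness. For the final point, (3.1) shows that
$$|\mathrm{Rm}|\le4Q\quad\text{on }B_{\bar t}\big(\bar x,\tfrac12SQ^{-1/2}\big)\times\big[\bar t-\tfrac\alpha{2Q},\bar t\big].$$

Rescale by $Q$. The entropy bound gives noncollapsing. A subsequence therefore converges to a complete flow of bounded curvature on $(-\alpha/2,0]$, with $|\mathrm{Rm}|(x_\infty,0)=1$ and $\nu(g(t),\alpha)\ge0$.

On such a flow, the entropy of the conjugate heat kernel at $(x_\infty,0)$ is nondecreasing in $t$ and tends to zero as $t\uparrow0$ [CTY]. It must therefore vanish identically. So the limit is a shrinking soliton with singular time $0$. Its curvature is bounded up to that time, so it is flat, a contradiction. ∎

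**Corollary 6.3.** *There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Suppose that $B_t(z,\rho)\subset\subset M$ for $t\in[t_1,t_2]$, where $0<t_2-t_1\le\varepsilon_0\rho^2$. Suppose that at time $t_1$ we have $\mathrm{inj}(z)\ge\rho$ and $|\mathrm{Rm}|\le\rho^{-2}$ on $B_{t_1}(z,\rho)$. Then $|\mathrm{Rm}|(z,t_2)\le1/(t_2-t_1)$.*

*Proof.* For small $c$, the metric on $B_{t_1}(z,c\rho)$ is as $C^0$-close to Euclidean as we wish. After rescaling this ball to unit size, the Euclidean logarithmic Sobolev inequality gives the hypotheses of Theorem 2.3 with $\alpha=1$. ∎

## 7. Proof of the main theorem

We prove Theorem 1.1 together with the estimates of Theorem 1.2. From now on, constants may depend on $K$ and $\sigma$ unless they are called universal.

Bishop–Gromov, applied along a chain of balls from $x_0$, gives $v=cv_0\le1$ such that
$$\mathrm{VolB}_0(y,s)\ge vs^3\quad\text{whenever }d_0(x_0,y)\le1+\sigma/2\text{ and }s\le\sigma/4.$$
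Set
$$\theta=c_4v^4,\qquad a=2/\theta,\qquad H=C_4v^{-9},\qquad\tilde T=c_5v^{18}.$$
We choose first $c_4$ small and universal, then $C_4$ large and universal, and finally $c_5=c_5(K,\sigma)$ small. In particular, $H\ge4\beta\sqrt a$ and $H\sqrt{\tilde T}\le\sigma/8$.

**Claim.** *For $t\le\tilde T$ with $t<T$, we have $t|\mathrm{Rm}|<a$ on*
$$G_t=\{y:\ d_t(x_0,y)+H\sqrt t\le1+\sigma/2\}.$$

Suppose that the claim first fails at $(z,t_0)$. As in the prior inclusion lemma [ST, Lemma 4.1], (3.1) gives
$$d_t(x_0,z)\le d_{t_0}(x_0,z)+\tfrac H2(\sqrt{t_0}-\sqrt t)\quad\text{for }t\le t_0.$$
Put $t_1=(1-\theta)t_0$ and $r=H\theta\sqrt{t_0}/4$. Then $B_t(z,r)\subset G_t$ for all $t\le t_1$.

The radius $r$ is a large multiple of $v^{-5}\sqrt{t_0}$, so the second condition in (2.1) holds. The first holds because $Kar^2\le Cv^{-14}\tilde T$. Lemma 2.2 therefore gives, at time $t_1$,
$$|\mathrm{Rm}|\le\frac C{v^2t_1}\ \text{ on }B_{t_1}(z,\sqrt{t_1}),\qquad\mathrm{VolB}_{t_1}(z,s)\ge cvs^3\ \text{ for }s\le\sqrt{t_1}.$$
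The constants here are universal, and independent of $c_4$ and $C_4$.

By Cheeger–Gromov–Taylor [CGT], the injectivity radius at $z$ is at least a universal multiple of the volume ratio times the curvature scale. So the hypotheses of Corollary 6.3 at time $t_1$ hold with $\rho=cv^2\sqrt{t_0}$, where $c$ is universal. Moreover $B_t(z,\rho)\subset B_t(x_0,1+\sigma)$ for $t\le t_0$.

Choose $c_4$ so that $\theta t_0\le\varepsilon_0\rho^2$. The corollary then gives
$$|\mathrm{Rm}|(z,t_0)\le\frac1{\theta t_0}<\frac a{t_0}.$$
This contradiction proves the claim.

**Conclusion 3.** We now know that $|\mathrm{Rm}|\le a/t$ on $B_t(x_0,1+3\sigma/8)$. Let $y\in B_t(x_0,1+\sigma/4)$. By Lemma 3.1, the ball of radius $\sigma/16$ about $y$ lies in this region at all earlier times.

Apply Lemma 2.2 at $y$ with $r=cv^2$, for which (2.1) holds when $c_5$ is small. We obtain $|\mathrm{Rm}|\le C/(v^2t)$ on $B_t(x_0,1+\sigma/4)$. In the sectional case we obtain $|\mathrm{Rm}|\le C/(vt)$.

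**Conclusion 2.** Apply Lemma 3.2(i), with the improved decay constant, on balls of radius $\sigma/16$. This gives $\mathrm{Ric}\ge-Cv^{-2}$ on $B_t(x_0,1+\sigma/8)$. In the sectional case it gives $\sec\ge-C/v$.

**Conclusion 1.** By the Ricci bound, distances from $x_0$ to points of $B_0(x_0,1)$ grow by at most a factor $\exp(Cv^{-2}\tilde T)$. Hence $B_t(x_0,1)$ contains a ball $B_0(x_0,1-\eta)$ with $\eta\le Cc_5$. By Bishop–Gromov, the initial volume of this ball is at least $3v_0/4$.

Cover it by at most $Cv^{-1}r^{-3}$ balls of radius $r/100$, where again $r=cv^2$. By Lemma 2.2, its total loss of volume is at most
$$Cv^{-1}r^{-3}\cdot v^{-2}r^2\sqrt{a\tilde T}\le C\sqrt{c_5}\,v^2\le v_0/4 .$$
This completes the proof. ∎

## 8. Examples

These examples justify Remark 1.4 and the optimality assertion in Theorem 1.2. Let $v\le1/2$. Each example is complete, has $\sec\ge-C$ initially with $C$ universal, and has initial unit balls of volume at least $cv$.

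**The time.** The cylinder $S^2(\sqrt v)\times\mathbb R$ becomes singular at time $v/2$. So the time interval cannot be longer than $Cv_0$.

**The decay constant.** Let $(\Sigma,h(t))$ be the positively curved expanding soliton coming out of the two-dimensional cone of angle $2\pi v$. Its curvature at the tip $o$ is $(1-v)/(2vt)$; see [CK, Chapter 2, §4]. Start $h(t)+dz^2$ at a time $\eta>0$ and let $\eta\to0$. This shows that the decay constant is at least $c/v_0$, on any time interval.

**The lower curvature bound.** On the same soliton, a suitably normalised multiple $\varphi$ of the potential satisfies
$$\nabla^2\varphi=h+2t\,\mathrm{Ric},\qquad\Box\varphi=0,\qquad\varphi(o,t)=2t/v.$$
It also satisfies $\varphi\le d_t(o,\cdot)^2+C(v)t$. Fix $\eta=\eta(v)$ small. Then the minimal solution of the heat equation with data $d_\eta(o,\cdot)^2$ at time $\eta$ exceeds $3/(2v)$ at $(o,1)$.

For small $s>0$, let $d$ be the distance from $o$ with respect to $s\,h(\eta)$. Let $\chi\ge0$ be a fixed cut-off function equal to $1$ on $[0,1]$. Consider
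$$g_0=s\,h(\eta)+e^{2\psi_0}dz^2,\qquad\psi_0=\chi(d)\,d^2 .$$
Since $0\le\nabla^2d\le1/d$, we have $\sec_{g_0}\ge-C$.

By Theorem 1.1, the bounded-curvature flow from $g_0$ exists for a time independent of $s$. By uniqueness [CZ] it remains a warped product. Its warping function $e^\psi$ satisfies $\psi\ge0$ and
$$\partial_t\psi=\Delta\psi=-\mathrm{Ric}(e_z,e_z),$$
where $e_z$ is the unit vector in the $z$ direction.

As $s\to0$, the flows rescaled by $1/s$ converge to $h(\eta+t)+dz^2$, by compactness and uniqueness. The initial values of $\psi/s$ converge locally to $d_\eta(o,\cdot)^2$. Comparing with Dirichlet solutions on compact domains gives $\psi(o,s(1-\eta))\ge s/v$ for small $s$.

Since $\psi(o,0)=0$, we must have $\mathrm{Ric}(e_z,e_z)\le-1/v$ at $o$ at some time less than $s$. So neither the Ricci nor the sectional lower bound can be better than $-c/v_0$, on any time interval.
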